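\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IQbar}{\overline{\mathbb{Q}}}
\newcommand{\be}{{\boldsymbol{e}}}
\newcommand{\bzeta}{{\boldsymbol{\zeta}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\gal}[1]{\mathrm{Gal}({#1})}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}

\begin{document}

\title[Atoral sets and the box principle]{Torsion points near atoral sets via the box principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dimitrov and Habegger: if $P$ is an essentially atoral Laurent polynomial with algebraic coefficients, then the mean of $\log|P|$ over the Galois orbit of a torsion point of $\IG_m^d$ approximates the Mahler measure of $P$ with a power saving. The box principle yields a polynomial with coefficients $0,\pm1$ that vanishes to high order wherever $P$ vanishes on the unit torus. The norm of its value at the torsion point controls the singularity of $\log|P|$. We need no result on unlikely intersections, root separation, or limits of Mahler measures. The method also gives an explicit exponent that depends on $d$ alone.
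\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main results}

Fix an integer $d\ge1$. We regard $\IG_m^d$ as the group $(\IC^\times)^d$. It contains the compact torus $\IS=(S^1)^d$, whose Haar probability measure we call $\lambda$. To a torsion point $\bzeta=(\zeta_1,\ldots,\zeta_d)$ of $\IG_m^d$ one attaches the size of its shortest multiplicative relation,
\begin{equation*}
\delta(\bzeta)=\min\bigl\{|a| : a\in\IZ^d\setminus\{0\},\ \bzeta^a=1\bigr\}.
\end{equation*}
Here $|a|=\max_i|a_i|$ and $\bzeta^a=\zeta_1^{a_1}\cdots\zeta_d^{a_d}$. As $\delta(\bzeta)\to\infty$, the mean of a continuous function on $\IS$ over the Galois conjugates of $\bzeta$ tends to its integral against $\lambda$.

Now let $P$ be a non-zero Laurent polynomial in $d$ variables. The integral of $\log|P|$ is the \emph{Mahler measure}
\begin{equation*}
m(P)=\int_{\IS}\log|P|\,d\lambda .
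\end{equation*}
But $\log|P|$ is singular along
\begin{equation*}
Z(P)=\{z\in\IS : P(z)=0\},
\end{equation*}
and a single conjugate of $\bzeta$ lying very close to this set could spoil the mean.

Following Dimitrov and Habegger~\cite{DH}, we say that $P$ is \emph{essentially atoral} if every irreducible component of the Zariski closure of $Z(P)$ in $\IG_m^d$ has dimension at most $d-2$ or is a proper torsion coset. The latter means a set $\boldsymbol{\xi}H$, with $\boldsymbol{\xi}$ a torsion point and $H\ne\IG_m^d$ a connected algebraic subgroup. The purpose of this paper is to give a short proof of their main result, \cite[Theorem 1.1]{DH}.

\begin{thm}[Dimitrov--Habegger]\label{thm:main}
Let $P\in\IQbar[X_1^{\pm1},\ldots,X_d^{\pm1}]\setminus\{0\}$ be essentially atoral. There is $\kappa>0$ such that every torsion point $\bzeta\in\IG_m^d$ with $\delta(\bzeta)$ large in terms of $d$ and $P$ satisfies $P(\bzeta^\sigma)\ne0$ for all $\sigma\in\gal{\IQ(\bzeta)/\IQ}$, and
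\begin{equation*}
\frac{1}{[\IQ(\bzeta):\IQ]}\sum_{\sigma\in\gal{\IQ(\bzeta)/\IQ}}\log|P(\bzeta^\sigma)|
=m(P)+O_{d,P}\bigl(\delta(\bzeta)^{-\kappa}\bigr).
\end{equation*}
\end{thm}

Several cases and relatives were known before~\cite{DH}. Baker, Ih, and Rumely~\cite{BIR} treated all $P$ in one variable by linear forms in logarithms. Chambert-Loir and Thuillier~\cite{CLT} obtained convergence when $P$ defines a union of torsion cosets. Lind, Schmidt, and Verbitskiy~\cite{LSV} proved convergence of the means over finite subgroups of $\IG_m^d$ for atoral $P$ with integer coefficients. Theorem~\ref{thm:main} has since served as an input in work of Gualdi and Sombra~\cite{GS} and of Lin~\cite{Lin}. For the corresponding problem on abelian varieties see de Jong, Laga, and Shokrieh~\cite{dJLS}.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one. It develops ideas of Duke~\cite{Duke} and Habegger~\cite{Hab} and proceeds by reduction to one variable. It combines the root separation bounds of Mahler and Mignotte, a factorization of $\bzeta$ obtained from slopes of lattices, a theorem of Bombieri, Masser, and Zannier~\cite{BMZ} on unlikely intersections, Laurent's theorem~\cite{Laurent}, a quantitative form of Lawton's theorem~\cite{Lawton}, and an induction on $d$. The proof below uses none of these. Apart from elementary algebra and analysis, it relies on two textbook facts about semi-algebraic sets, stated in Section~\ref{sec:notation}.

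Dimitrov and Habegger also allow subgroups of the Galois group, and their $\kappa$ depends only on $d$ and the number of terms of $P$; see \cite[Corollary 8.9]{DH}. With one more page of work our argument gives the following.

\begin{thm}\label{thm:refined}
Let $P$ be as in Theorem~\ref{thm:main} and put $\kappa=1/(2(d+2)^2)$. Let $\bzeta\in\IG_m^d$ be a torsion point with $\delta(\bzeta)$ large in terms of $d$ and $P$. If $G$ is a subgroup of index $I$ in $\gal{\IQ(\bzeta)/\IQ}$, then
\begin{equation*}
\frac{1}{\#G}\sum_{\sigma\in G}\log|P(\bzeta^\sigma)|=m(P)+O_{d,P}\bigl(I\,\delta(\bzeta)^{-\kappa}\bigr).
\end{equation*}
\end{thm}

This contains the corollary just quoted, since the error is at most $I\delta(\bzeta)^{-\kappa/2}$ once $\delta(\bzeta)$ is large in terms of $d$ and $P$. The exponent no longer depends on the number of terms, and the conductor of $G$ plays no role.

\subsection{Overview of the proof}

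The truncated function $\log\max\{|P|,r\}$ is Lipschitz for $r>0$, so its Galois mean is easy to estimate. The whole problem is to bound what is lost in truncating.

\medskip
{\bf Means over a Galois orbit (Section~\ref{sec:means}).}
The Galois mean of a monomial is a normalized Ramanujan sum. This gives equidistribution for Lipschitz functions. It also shows that a non-zero integer polynomial $F$, whose degree is at most a small power of $\delta(\bzeta)$, does not vanish at $\bzeta$. The norm of $F(\bzeta)$ is then a non-zero integer, so the Galois mean of $\log|F|$ is non-negative.

\medskip
{\bf An auxiliary polynomial (Section~\ref{sec:aux}).}
There are $2^{D^d}$ polynomials with coefficients $0,1$ and degree less than $D$ in each variable. If $P$ is essentially atoral, they induce only $\exp(O(D^{d-1}\log D))$ functions on $Z(P)$. The gap is so wide that for $D=T^{d+2}$ two of them agree on $Z(P)$ together with all derivatives of order less than $T$. Their difference $F$ is bounded by $D^d$ on $\IS$ and is very small where $P$ is small.

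\medskip
{\bf Conclusion (Section~\ref{sec:endgame}).}
For a constant $L$ and $r=D^{-L}$ we obtain the pointwise inequality
\begin{equation*}
0\le\log\max\{|P|,r\}-\log|P|\le\frac LT\bigl(d\log D-\log|F|\bigr).
\end{equation*}
Both the Galois mean and the integral of $\log|F|$ are non-negative. So truncating changes the mean and the integral of $\log|P|$ by $O((\log T)/T)$, and $T$ can be a power of $\delta(\bzeta)$.

\medskip
{\bf Appendix.}
Theorem~\ref{thm:refined} is proved in Appendix~\ref{app:refined}. The proof of Theorem~\ref{thm:main} does not depend on it.

\subsection{Final remarks}

The closest precedent for our method is Dimitrov's paper~\cite{Dim} on means over all $N$-torsion points. He uses Siegel's lemma to construct a polynomial of small height that vanishes to high order on a product of many copies of the hypersurface $P=0$. He then takes the norm of its value at a torsion point, and gets non-vanishing from Laurent's theorem. Our observation is that in the essentially atoral case a single copy of $\IG_m^d$ suffices, provided one imposes vanishing on $Z(P)$ only. The construction then applies to an individual Galois orbit.

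The use of the box principle to find polynomials with coefficients $0,\pm1$ and a zero of high order goes back to Bloch and P\'olya~\cite{BP}. That vanishing in codimension two is cheap is familiar from bounds for greatest common divisors, see for instance~\cite{Barrios}. A second polynomial vanishing on $Z(P)$ also underlies the construction of homoclinic points in~\cite{LSV}. Truncating the logarithm and estimating exponential sums are standard steps, and both occur in~\cite{DH}.

We do not make the dependence of our constants on $P$ explicit. In particular we do not reprove \cite[Theorem 8.8]{DH}, the technical statement that carries the induction in that paper. Whether Theorem~\ref{thm:main} holds for all non-zero $P$, as predicted by \cite[Conjecture 1.3]{DH}, is not addressed here.

\section{Notation and preliminaries}\label{sec:notation}

For $x\in\IR^d$ we put $\be(x)=(e^{2\pi\sqrt{-1}x_1},\ldots,e^{2\pi\sqrt{-1}x_d})$, and $\langle\cdot,\cdot\rangle$ is the standard inner product. We give $\IS$ the metric
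\begin{equation*}
\dist(z,w)=\min\{|x| : x\in\IR^d,\ z=w\,\be(x)\},
\end{equation*}
where $|x|$ is the maximum-norm. It is comparable to the Euclidean distance in $\IC^d$. Lipschitz constants refer to this metric.

The integral of a function $g$ against a measure $\nu$ on $\IS$ is written $\nu(g)$. The \emph{length} of a polynomial is the sum of the absolute values of its coefficients. If $F\in\IZ[X_1,\ldots,X_d]$ is non-zero, then
\begin{equation}\label{eq:mahlerpos}
m(F)\ge0 .
\end{equation}
This well-known fact follows by induction on $d$, since by Jensen's formula $m(F)$ is at least the Mahler measure of the leading coefficient of $F$ with respect to $X_d$.

We quote two results from real algebraic geometry.

\smallskip
\emph{\L ojasiewicz's inequality} \cite[Corollary 2.6.7]{BCR}. Let $g$ and $h$ be continuous semi-algebraic functions on a compact semi-algebraic set, such that $g$ vanishes wherever $h$ does. Then $|g|^L\le c|h|$ for some integer $L\ge1$ and some $c>0$.

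\smallskip
\emph{The transfer principle} \cite[Section 4.1]{BCR}. If a finite system of polynomial equations and inequalities with coefficients in $\IQbar\cap\IR$ has a real solution, then it has a solution with coordinates in $\IQbar\cap\IR$.

\begin{lemma}\label{lem:real}
Let $P\in\IQbar[X_1^{\pm1},\ldots,X_d^{\pm1}]$ and suppose that $Z=Z(P)$ is not empty.
\begin{enumerate}
\item[(i)] There are $c>0$ and $L\ge1$ with $\dist(z,Z)\le c|P(z)|^{1/L}$ for all $z\in\IS$.
\item[(ii)] The irreducible components of the Zariski closure of $Z$ in $\IG_m^d$ are defined over $\IQbar$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\IS\subset\IR^{2d}$ the function $|P|^2$ is a polynomial with coefficients in $\IQbar\cap\IR$. Part (i) is \L ojasiewicz's inequality, with $g$ the Euclidean distance to $Z$ and $h=|P|$.

For (ii), apply the transfer principle to the intersections of $Z$ with open boxes that have rational corners. It shows that the algebraic points of $Z$ are dense in $Z$, so they have the same Zariski closure as $Z$. The Zariski closure of a set of algebraic points is defined over $\IQbar$. So are its components, as $\IQbar$ is algebraically closed.
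\end{proof}

\section{Means over the Galois orbit of a torsion point}\label{sec:means}

Let $\bzeta\in\IG_m^d$ be a torsion point. From now on we write $\delta=\delta(\bzeta)$, and $\mu$ denotes the uniform probability measure on the set of Galois conjugates of $\bzeta$. The mean in Theorem~\ref{thm:main} is $\mu(\log|P|)$.

\begin{lemma}\label{lem:trig}
Let $D\ge1$ be an integer and let $Q=\sum_{|a|<D}q_aX^a$ be a Laurent polynomial with complex coefficients. Then
\begin{equation*}
|\mu(Q)-\lambda(Q)|\le(2D)^{d+1}\delta^{-1/2}\lambda(|Q|).
\end{equation*}
\end{lemma}

\begin{proof}
Let $0<|a|<D$ and let $n$ be the order of $\bzeta^a$. Then $\bzeta^{na}=1$, so $n\ge\delta/D$. The number $\mu(X^a)$ is the mean of the primitive $n$-th roots of unity. Their sum is $0$ or $\pm1$, and there are $\varphi(n)\ge(n/2)^{1/2}$ of them. Hence $|\mu(X^a)|\le(2D/\delta)^{1/2}$, whereas $\lambda(X^a)=0$. There are fewer than $(2D)^d$ such $a$, and $|q_a|=|\lambda(QX^{-a})|\le\lambda(|Q|)$ for each of them.
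\end{proof}

The first consequence takes the place of Laurent's theorem.

\begin{lemma}\label{lem:norm}
Let $F\in\IZ[X_1,\ldots,X_d]\setminus\{0\}$ have degree less than $D$ in each variable. If $\delta>(2D)^{2d+2}$, then $F$ vanishes at no conjugate of $\bzeta$, and $\mu(\log|F|)\ge0$.
\end{lemma}

\begin{proof}
The Laurent polynomial $Q=F(X_1,\ldots,X_d)F(X_1^{-1},\ldots,X_d^{-1})$ equals $|F|^2$ on $\IS$. Lemma~\ref{lem:trig} gives $|\mu(Q)-\lambda(Q)|<\lambda(Q)$, so $\mu(Q)\ne0$. Thus one of the conjugate algebraic integers $F(\bzeta^\sigma)$ is non-zero. Then all are non-zero, and their product is a non-zero rational integer.
\end{proof}

The second consequence is equidistribution with a rate.

\begin{lemma}\label{lem:lipschitz}
If $g:\IS\to\IR$ is Lipschitz with constant $\Lambda$, then
\begin{equation*}
|\mu(g)-\lambda(g)|\ll_d\Lambda\,\delta^{-1/(2d+5)}.
\end{equation*}
\end{lemma}

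\begin{proof}
After subtracting a constant we have $|g|\le\Lambda$. We convolve $g$ in each variable with the Fej\'er kernel $K(t)=D^{-1}(\sin\pi Dt/\sin\pi t)^2$, where $D\ge1$ is an integer. The result is a Laurent polynomial $Q$ as in Lemma~\ref{lem:trig}, and $|Q|\le\Lambda$ on $\IS$. As $K(t)\le\min\{D,1/(4Dt^2)\}$ for $|t|\le1/2$, we have
\begin{equation*}
|Q-g|\le d\Lambda\int_{-1/2}^{1/2}|t|K(t)\,dt\ll_d\Lambda\frac{\log 2D}{D}
\end{equation*}
on $\IS$. So Lemma~\ref{lem:trig} yields
\begin{equation}\label{eq:fejer}
|\mu(g)-\lambda(g)|\ll_d\Lambda\Bigl(\frac{\log 2D}{D}+D^{d+1}\delta^{-1/2}\Bigr).
\end{equation}
The lemma follows on taking $D=\lceil\delta^{1/(2d+4)}\rceil$.
\end{proof}

\section{An auxiliary polynomial}\label{sec:aux}

For the rest of the paper $P$ is as in Theorem~\ref{thm:main} and $Z=Z(P)$. Implied constants, and the meaning of ``large'', may depend on $d$ and $P$.

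The next lemma is the only place where we use that $P$ is essentially atoral.

\begin{lemma}\label{lem:count}
Let $D,H\ge2$ be integers. The polynomials in $\IZ[X_1,\ldots,X_d]$ of length at most $H$ and of degree less than $D$ in each variable induce at most $H^{O(D^{d-1})}$ distinct functions on $Z$.
\end{lemma}

\begin{proof}
Write such a polynomial as $R=\sum_{a\in B}r_aX^a$, where $B=\{0,\ldots,D-1\}^d$. The Zariski closure of $Z$ has finitely many irreducible components. So it is enough to prove the same bound for the number of restrictions $R|_V$ to one component $V$.

\smallskip
{\bf Case 1: $V$ is a proper torsion coset.}
Fix $b\in\IZ^d\setminus\{0\}$ with $X^b=1$ on $V$. Adding $b$ to an exponent does not change the restriction of a monomial to $V$. By doing so repeatedly we can move any exponent in $B$ into the set $B'=\{a\in B : a+b\notin B\}$. Hence $R|_V$ is a combination of the $X^a$ with $a\in B'$, with integer coefficients in $[-H,H]$. Since $\#B'\le d|b|D^{d-1}$, there are at most $H^{O(D^{d-1})}$ such combinations.

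\smallskip
{\bf Case 2: $V$ has dimension $s\le d-2$.}
Let $x_1,\ldots,x_d$ be the coordinate functions on $V$, so that $R|_V=R(x_1,\ldots,x_d)$. By Lemma~\ref{lem:real}(ii) the field $\IQ(x_1,\ldots,x_d)$ has transcendence degree $s$ over $\IQ$. It is therefore a finite extension of a rational function field $\IQ(t)=\IQ(t_1,\ldots,t_s)$. In a fixed basis of this extension, multiplication by $x_i$ has a matrix $A_i/q$, where $q\ne0$ and the entries of $A_i$ lie in $\IZ[t]$. An element of the field is determined by its multiplication matrix. So $R|_V$ is determined by
\begin{equation*}
q^{dD}R(A_1/q,\ldots,A_d/q)=\sum_{a\in B}r_a\,q^{dD-a_1-\cdots-a_d}A_1^{a_1}\cdots A_d^{a_d}.
\end{equation*}
Here each $r_a$ is multiplied by a product of $dD$ factors from the fixed list $q,A_1,\ldots,A_d$. The sum of the lengths of the entries of a matrix is submultiplicative. So the entries of the displayed matrix are polynomials in $\IZ[t]$ of degree $O(D)$ and of length at most $He^{O(D)}\le H^{O(D)}$. The matrix is thus described by $O(D^s)$ integers of absolute value at most $H^{O(D)}$. This leaves at most $H^{O(D^{s+1})}$ possibilities, and $s+1\le d-1$.
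\end{proof}

\begin{propo}\label{prop:aux}
There is $L\ge1$ with the following property. Let $T$ be a large integer and put $D=T^{d+2}$. Then there is $F\in\IZ[X_1,\ldots,X_d]\setminus\{0\}$, of degree less than $D$ in each variable, such that
\begin{equation}\label{eq:aux}
|F(z)|\le D^d\min\bigl\{1,D^L|P(z)|\bigr\}^{T/L}\qquad\text{for all }z\in\IS .
\end{equation}
\end{propo}

\begin{proof}
If $Z$ is empty, then $|P|$ is bounded away from $0$ on $\IS$, and we take $L=1$ and $F=1$. Otherwise let $c$ and $L$ be as in Lemma~\ref{lem:real}(i).

\smallskip
{\bf Step 1: The box principle.}
Consider the operators
\begin{equation*}
\Theta^j=\Bigl(X_1\frac{\partial}{\partial X_1}\Bigr)^{j_1}\cdots\Bigl(X_d\frac{\partial}{\partial X_d}\Bigr)^{j_d}
\qquad\text{with}\quad j_1+\cdots+j_d<T.
\end{equation*}
There are at most $T^d$ of them, and $\Theta^j$ multiplies $X^a$ by $a_1^{j_1}\cdots a_d^{j_d}$. Let $R$ run over the $2^{D^d}$ polynomials with coefficients in $\{0,1\}$ and degree less than $D$ in each variable. Each $\Theta^jR$ has length at most $D^{d+T}$. By Lemma~\ref{lem:count}, the logarithm of the number of distinct tuples $((\Theta^jR)|_Z)_j$ is
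\begin{equation*}
\ll T^d\cdot D^{d-1}\cdot(d+T)\log D\ll D^d\,\frac{\log T}{T}.
\end{equation*}
For large $T$ there are thus fewer than $2^{D^d}$ tuples, and two distinct $R$ give the same one. Let $F=\sum_ac_aX^a$ be their difference. It is non-zero, its coefficients lie in $\{0,\pm1\}$, and all the $\Theta^jF$ vanish on $Z$. In particular $|F|\le D^d$ on $\IS$.

\smallskip
{\bf Step 2: Taylor's formula.}
Let $z\in\IS$, and write $z=w\,\be(x)$ with $w\in Z$ and $|x|=\dist(z,Z)\le c|P(z)|^{1/L}$. For real $u$ put
\begin{equation*}
\psi(u)=F(w\,\be(ux))=\sum_ac_aw^ae^{2\pi\sqrt{-1}\langle a,x\rangle u}.
\end{equation*}
For $k<T$ the derivative $\psi^{(k)}(0)$ is a linear combination of the values $(\Theta^jF)(w)$, so it vanishes. Moreover $|\psi^{(T)}(u)|\le D^d(2\pi dD|x|)^T$ for all $u$. Taylor's formula gives
\begin{equation*}
|F(z)|=|\psi(1)|\le D^d\,\frac{(2\pi dc)^T}{T!}\,\bigl(D^L|P(z)|\bigr)^{T/L}.
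\end{equation*}
The fraction is at most $1$ for large $T$. Together with $|F(z)|\le D^d$ this proves (\ref{eq:aux}).
\end{proof}

\section{Endgame}\label{sec:endgame}

Let $L$, $T$, and $D=T^{d+2}$ be as in Proposition~\ref{prop:aux}. On $\IS$ we define
\begin{equation*}
f=\log|P|\qquad\text{and}\qquad f_T=\log\max\{|P|,D^{-L}\}.
\end{equation*}

\begin{lemma}\label{lem:truncation}
If $\delta>(2D)^{2d+2}$, then $P$ vanishes at no conjugate of $\bzeta$, and
\begin{equation*}
0\le\nu(f_T-f)\le\frac{dL\log D}{T}\qquad\text{for both }\nu=\mu\text{ and }\nu=\lambda .
\end{equation*}
\end{lemma}

\begin{proof}
Take $F$ from Proposition~\ref{prop:aux}. At a point of $\IS$ where $F$ does not vanish, (\ref{eq:aux}) shows that $P$ does not vanish either, and that
\begin{equation*}
0\le f_T-f=-\log\min\{1,D^L|P|\}\le\frac LT\bigl(d\log D-\log|F|\bigr).
\end{equation*}
This applies $\lambda$-almost everywhere and, by Lemma~\ref{lem:norm}, at all conjugates of $\bzeta$. Now integrate. We have $\mu(\log|F|)\ge0$ by the same lemma, and $\lambda(\log|F|)\ge0$ by (\ref{eq:mahlerpos}).
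\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose
\begin{equation*}
T=\lfloor\delta^\gamma\rfloor\qquad\text{with}\qquad\gamma=\frac{1}{(2d+5)((d+2)L+1)} .
\end{equation*}
Then $D\le TD^L\le\delta^{1/(2d+5)}$. So if $\delta$ is large, then $T$ is large and $\delta>(2D)^{2d+2}$. Lemma~\ref{lem:truncation} applies and gives $P(\bzeta^\sigma)\ne0$ for all $\sigma$.

The function $|P|$ is Lipschitz on $\IS$, and the logarithm is Lipschitz with constant $D^L$ on $[D^{-L},\infty)$. So $f_T$ is Lipschitz with constant $O(D^L)$. Lemmas~\ref{lem:truncation} and~\ref{lem:lipschitz} yield
\begin{align*}
|\mu(f)-m(P)|&\le\mu(f_T-f)+\lambda(f_T-f)+|\mu(f_T)-\lambda(f_T)|\\
&\ll\frac{\log T}{T}+D^L\delta^{-1/(2d+5)}\ll\frac{\log T}{T}.
\end{align*}
The theorem follows with $\kappa=\gamma/2$.
\end{proof}

\appendix

\section{Subgroups and an exponent depending only on the dimension}\label{app:refined}

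The exponent found above depends on $L$, because we used the Lipschitz constant of $f_T$. To prove Theorem~\ref{thm:refined} we work with the level sets of $f_T$ instead.

Let $G$ be a subgroup of index $I$ in $\gal{\IQ(\bzeta)/\IQ}$, and let $\mu_G$ be the uniform probability measure on $\{\bzeta^\sigma:\sigma\in G\}$. Note that $\mu_G\le I\mu$.

\begin{lemma}\label{lem:lipschitzG}
If $g:\IS\to\IR$ is Lipschitz with constant $\Lambda$, then
\begin{equation*}
|\mu_G(g)-\lambda(g)|\ll_d I\Lambda\,\delta^{-1/(2d+5)}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $D\ge1$ be any integer, let $0<|a|<D$, and let $n\ge\delta/D$ be the order of $\xi=\bzeta^a$. The image $G'$ of $G$ in $\gal{\IQ(\xi)/\IQ}=(\IZ/n\IZ)^\times$ has index at most $I$. Put $S(k)=\sum_{u\in G'}\xi^{uk}$. By orthogonality $\sum_{k\bmod n}|S(k)|^2=n\,\#G'$. As $S(k)=S(1)$ for all $k\in G'$, we get $|S(1)|\le n^{1/2}$. Hence, for $0<\epsilon<1/2$,
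\begin{equation*}
|\mu_G(X^a)|=\frac{|S(1)|}{\#G'}\le\frac{In^{1/2}}{\varphi(n)}\ll_\epsilon In^{\epsilon-1/2}\le I\delta^\epsilon(D/\delta)^{1/2}.
\end{equation*}
So Lemma~\ref{lem:trig} holds for $\mu_G$ with an extra factor $O_\epsilon(I\delta^\epsilon)$ on the right, and therefore so does (\ref{eq:fejer}). We take $D=\lceil\delta^{1/(2d+4)}\rceil$ as before, and fix $\epsilon<1/(2d+4)-1/(2d+5)$.
\end{proof}

\begin{lemma}\label{lem:levelsets}
Let $t>0$ and $U=\{z\in\IS:|P(z)|>t\}$. Then
\begin{equation*}
|\mu_G(U)-\lambda(U)|\ll I\,\delta^{-1/(4d+10)},
\end{equation*}
with an implied constant independent of $t$.
\end{lemma}

\begin{proof}
We may assume that $U$ and its complement in $\IS$ are both non-empty. Let $W_0$ be either of these sets, and let $0<\eta\le1/2$. For $i=1,\ldots,d$ let $W_i$ be the set of points obtained from a point of $W_{i-1}$ by multiplying its $i$-th coordinate by some $v\in S^1$ with $\mathrm{Re}\,v>\cos2\pi\eta$. Then $W_d=\{z\in\IS:\dist(z,W_0)<\eta\}$.

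Projections of semi-algebraic sets are semi-algebraic \cite[Theorem 2.2.1]{BCR}. So membership of $z$ in $W_{i-1}$ is decided by the signs of a fixed finite list of polynomials in $t$, $\cos2\pi\eta$, and the real coordinates of $z$. Fix $t$, $\eta$, and all coordinates of $z$ other than $z_i$. On the remaining circle each of these polynomials vanishes identically or has $O(1)$ zeros. Hence $W_{i-1}$ meets the circle in $O(1)$ arcs, some of which may be points. On passing to $W_i$ the measure of each arc grows by at most $2\eta$. Fubini's theorem gives $\lambda(W_i)\le\lambda(W_{i-1})+O(\eta)$, so $\lambda(W_d)\le\lambda(W_0)+O(\eta)$ uniformly in $t$.

The function $g=\max\{0,1-\dist(\cdot,W_0)/\eta\}$ is Lipschitz with constant $1/\eta$. It lies between the characteristic functions of $W_0$ and $W_d$. By Lemma~\ref{lem:lipschitzG},
\begin{equation*}
\mu_G(W_0)\le\mu_G(g)\le\lambda(W_0)+O\bigl(\eta+I\eta^{-1}\delta^{-1/(2d+5)}\bigr).
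\end{equation*}
Take $\eta=\frac12\delta^{-1/(4d+10)}$. The two choices of $W_0$ give the upper and the lower bound for $\mu_G(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
This time we choose $T=\lfloor\delta^{1/((2d+3)(d+2))}\rfloor$. Then $D=T^{d+2}\le\delta^{1/(2d+3)}$, so Lemma~\ref{lem:truncation} applies for large $\delta$. As $f_T-f\ge0$ and $\mu_G\le I\mu$, it gives
\begin{equation*}
\mu_G(f_T-f)+\lambda(f_T-f)\ll I\,\delta^{-1/((2d+3)(d+2))}\log\delta .
\end{equation*}
Fix $M\ge0$ with $f\le M$ on $\IS$. For real $u$ let $\chi_u$ be the characteristic function of $\{z\in\IS:|P(z)|>e^u\}$. Then
\begin{equation*}
f_T(z)=-L\log D+\int_{-L\log D}^M\chi_u(z)\,du ,
\end{equation*}
and Lemma~\ref{lem:levelsets} implies
\begin{equation*}
|\mu_G(f_T)-\lambda(f_T)|\ll I\,\delta^{-1/(4d+10)}\log\delta .
\end{equation*}
Both $(2d+3)(d+2)$ and $4d+10$ are less than $2(d+2)^2=1/\kappa$. Adding the two estimates we obtain $|\mu_G(f)-m(P)|\ll I\delta^{-\kappa}$.
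\end{proof}

\end{document}
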